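\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\DeclareMathOperator*{\res}{res}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[The phase transition for $n$-th order characters]{The phase transition in the mean value of $L$-functions of $n$-th order characters}
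\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the first moment of $L(s,\chi_c)$ at every point of the critical strip, where $\chi_c$ runs over the $n$-th power residue symbols with $c$ squarefree. David and Meisner conjectured a phase transition at $s=1/n$. Among the orders $n\geq3$, this was known only for $n=3$. We prove the conjecture, with a power saving, for every $n\geq3$ and every global field containing a primitive $n$-th root of unity. The main terms come from two polar lines of a double Dirichlet series, which cross when $s=1/n$. We reach the crossing by a mean square bound for sums of Gauss sums whose exponents are independent of $n$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the first moment
\begin{equation}\label{Moment}
\cM(s;X)=\sum_{c\in\cF}L(s,\chi_c)\,W\left(\frac{|c|}{X}\right),\qquad 0<\sigma=\re(s)<1,
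\end{equation}
where $\chi_c=\leg c\cdot$ is the residue symbol of order $n\geq3$, $c$ is squarefree, and $W\in C_c^\infty(0,\infty)$.

To define $\cF$, let $K$ be a global field containing a primitive $n$-th root of unity. Let $S$ be a finite set of places, large enough in the sense of Section~\ref{SecPrelim}, let $\cO$ be the ring of $S$-integers, and put
$$K_S=\prod_{v\in S}K_v,\qquad Z=(K_S^\times)^n,\qquad U=(\cO^\times)^n,\qquad |y|=\prod_{v\in S}|y|_v.$$
Thus $|c|=\#(\cO/c\cO)$ for nonzero $c\in\cO$. Fix $c_0\in K_S^\times$, let $\cA=(\cO\cap c_0Z)/U$, and let $\cF$ consist of the squarefree elements of $\cA$. The Euler factors at $S$ are omitted from all $L$-functions and from the zeta function $\zeta$ of $K$. These factors are the same for all $c\in\cF$. A family defined by local conditions at fewer places is a finite disjoint union of families of this kind.

If we expand $L(s,\chi_c)$ as a Dirichlet series and keep only the $n$-th powers, we are led to the mean value
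\begin{equation}\label{DefC}
C(s)=\zeta(ns)\prod_{\p\notin S}\left(1-\frac1{|\p|^{ns}(|\p|+1)}\right).
\end{equation}
This cannot be the answer for all $s$, since $C(s)$ has a pole at $s=1/n$, with residue
\begin{equation}\label{DefRho}
\rho=\frac1n\res_{z=1}\zeta(z)\prod_{\p\notin S}\left(1-\frac1{|\p|(|\p|+1)}\right)>0.
\end{equation}
A change of behavior at $1/n$ is already suggested by the work of Friedberg, Hoffstein and Lieman \cite{FHL}, who summed over all $c$ and attached correction factors to the $L$-functions.

David and Meisner \cite{DM} treated the squarefree cubic family over $\F_q[T]$. They showed that the mean value tends to $C(s)$ for $s>1/3$ and grows linearly with the genus at $s=1/3$, and they conjectured the same transition at $s=1/n$ in every order (see also \cite[Conjecture 1.1]{Ham}). Hamdar \cite{Ham} proved the cubic case over $\Q(\sqrt{-3})$ and found a second main term of size $X^{4/3-s}$. He refined the conjecture by including a second term in every order, which should dominate when $\sigma<1/n$ \cite[Conjecture 1.5]{Ham}. Both proofs exhibit a cancellation between the two sums in the approximate functional equation. For this they use the explicit residues of the Dirichlet series of cubic Gauss sums, and no such formula is available for general $n$.

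For higher orders, the squarefree family has mainly been studied at the central point; see \cite{BGL}, \cite{GZ} and the recent work of Diaconu, Ion, Pa\c sol and Popa \cite{DIPP}.

We work with the double Dirichlet series
\begin{equation}\label{DefA}
A(s,w)=\sum_{c\in\cF}\frac{L(s,\chi_c)}{|c|^w}.
\end{equation}
It has the polar lines $w=1$ and $s+w=1+1/n$. Once $A(s,w)$ is continued to their common point $(1/n,1)$, the cancellation is automatic, and the residues of the Gauss sum series never have to be evaluated.

The difficulty lies in reaching that point. The functional equation leads to Gauss sums $g(m,c)$ subject to $(m,c)=1$. If this condition is removed by twisted multiplicativity, a prime factor $\pi$ of $m$ gets replaced by $\pi^{n-3}$, and the convexity bound becomes weaker as $n$ grows. We regard the condition $d\mid c$ as a level structure instead. This gives Theorem~\ref{ThmMeanSquare}, in which no exponent depends on $n$.

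Over number fields, we obtain the following result.

\begin{theorem}\label{ThmNumber}
Let $K$ be a number field. There are a constant $\kappa>0$ and a function $D(s)$, holomorphic for $\sigma<2/n$ except for a simple pole at $1/n$ with residue $-\rho$, with the following property. For fixed $s\neq1/n$ with $0<\sigma<1$,
\begin{equation}\label{MainNumber}
\cM(s;X)=\kappa C(s)\hat W(1)X+\kappa D(s)\hat W\left(1+\tfrac1n-s\right)X^{1+\frac1n-s}+O\left(X^{1-\frac\sigma2+\epsilon}\right),
\end{equation}
where $\hat W$ is the Mellin transform and the second term is omitted if $\sigma\geq2/n$. Moreover, for a constant $b_W$,
\begin{equation}\label{TransitionNumber}
\cM\left(\tfrac1n;X\right)=\kappa\rho\hat W(1)X\log X+b_WX+O\left(X^{1-\frac1{2n}+\epsilon}\right).
\end{equation}
\end{theorem}

Over function fields no weight is needed.

\begin{theorem}\label{ThmFunction}
Let $K$ be a function field with constant field $\F_q$, let $X\to\infty$ through $|c_0|q^{n\Z}$, and let $\cF_X=\{c\in\cF:|c|=X\}$. For fixed real $s\in(0,1)$,
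$$\frac1{\#\cF_X}\sum_{c\in\cF_X}L(s,\chi_c)=
\begin{cases}
C(s)+D(s)X^{\frac1n-s}+O\left(X^{-\frac s2+\epsilon}\right),&s\neq1/n,\\[3pt]
\rho\log X+b+O\left(X^{-\frac1{2n}+\epsilon}\right),&s=1/n.
\end{cases}$$
Here $b$ is a constant, and $D(s)$ is meromorphic for $\sigma<2/n$. Its only real pole is a simple pole at $1/n$ with residue $-\rho$. The term with $D(s)$ is omitted if $s\geq2/n$.
\end{theorem}

In the setting of David and Meisner, this reads as follows.

\begin{corollary}\label{CorDM}
Fix $n\geq3$ and $q\equiv1\pmod n$. Let $E_N(s)$ be the mean of $L\left(s,\leg\cdot F\right)$ over the monic squarefree $F\in\F_q[T]$ of degree $N$. As $N\to\infty$, we have $E_N(s)\to C(s)$ for $1/n<s<1$, while
$$E_N\left(\tfrac1n\right)=\frac Nn\prod_P\left(1-\frac1{|P|(|P|+1)}\right)+O(1),$$
and $|E_N(s)|\asymp q^{(1/n-s)N}$ for all but finitely many $s\in(0,1/n)$.
\end{corollary}

The pole of $D(s)$ shows that it has at most finitely many zeros in $[0,1/n]$; we do not prove that it has none. Also, the second term in \eqref{MainNumber} exceeds the error only for $\sigma<2/n$. We therefore obtain Hamdar's refinement in that range, which contains the transition and everything to its left, but not beyond it.

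At $s=1/2$, the error in \eqref{MainNumber} has exponent $3/4$ for every $n$. This may be compared with $4/5$ for $n=3$ in \cite{Ham} and $11/14$ for $n=4$ in \cite{DIPP} (see the account in \cite[Section 1.2]{Hon}).

\section{Preliminaries and notation}\label{SecPrelim}

The letters $\epsilon$ and $B$ stand for a small and a large positive constant, which may change from line to line. Implied constants may depend on $K,n,S,c_0,\epsilon$, on the vertical strips under consideration, and in the results of Section 1 also on $s$ and $W$. We write $\hat f(\nu)=\int_0^\infty f(u)u^{\nu-1}du$.

Fix a nontrivial character $\prod_ve_v$ of $\mathbb A_K/K$. We assume that $S$ is nonempty, that it contains the archimedean places and those dividing $n$, that $e_\p$ has conductor $\cO_\p$ for $\p\notin S$, and that $\cO$ is a principal ideal domain. Put $e=\prod_{v\in S}\overline{e_v}$. Then $\cO$ is a lattice in $K_S$, self-dual with respect to $e$, and we give $K_S/\cO$ volume $1$. Sums over $m$, $d$ and $k$ run over one generator of each nonzero ideal of $\cO$.

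We use some standard facts, for which see \cite{Wei}. The field $K$ is dense in $K_S$. The group $Z$ is open and of finite index in $K_S^\times$, and $U$ is cocompact in $\{y:|y|=1\}$. For a compact set $\mathcal C\subset K_S$, uniformly in $b\in K_S$ and $y\in K_S^\times$,
\begin{equation}\label{LatticeCount}
\#\left(\cO\cap(b+y\,\mathcal C)\right)\ll_{\mathcal C}1+|y|.
\end{equation}
We also have
\begin{equation}\label{Units}
\cO^\times\cap Z=U.
\end{equation}
Indeed, for $\eta\in\cO^\times\cap Z$, the abelian extension $K(\eta^{1/n})/K$ is unramified and splits at $S$. It is trivial because $\cO$ has class number one.

Fix an embedding of the $n$-th roots of unity of $K$ into $\C$. The $n$-th power residue symbol $\leg ac$ of $\cO$ depends only on $a$ modulo $c$ and on the ideal $(c)$, and it vanishes unless $(a,c)=1$. The Hilbert symbols satisfy $\prod_v(y,z)_v=1$ for $y,z\in K^\times$. We normalize them so that for $\p\notin S$, with valuation $v_\p$,
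\begin{equation}\label{Tame}
(y,z)_\p=\leg{\{y,z\}_\p}{\p},\qquad \{y,z\}_\p=(-1)^{v_\p(y)v_\p(z)}\,y^{v_\p(z)}z^{-v_\p(y)}.
\end{equation}
Then $\chi_c$ is the idele class character $\prod_v(c,\cdot)_v$. For $c\in\cA$, its restriction to $K_S^\times$ is a character $\xi$ independent of $c$, and the product formula gives
\begin{equation}\label{Reciprocity}
\leg mc=\xi(m)\leg cm.
\end{equation}

The Gauss sums are
$$g(m,c)=\sum_{a\bmod c}\leg ac e\left(\frac{ma}c\right).$$
We have $|g(1,c)|=|c|^{1/2}$ for squarefree $c$, and $g(1,c)=0$ otherwise. By \eqref{Reciprocity}, for $c\in\cA$ the product $\xi(m)g(m,c)$ is unchanged when $m$ is multiplied by a unit, and
\begin{equation}\label{GaussTwist}
\xi(m)g(m,c)=\overline{\chi_c(m)}\,g(1,c)\qquad\text{if }(m,c)=1.
\end{equation}
Also, $g(0,h)=\#(\cO/h\cO)^\times$ if the ideal $(h)$ is an $n$-th power, and $g(0,h)=0$ otherwise.

To treat both kinds of global fields together, we put
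$$\vartheta(z)=\begin{cases}z&\text{if $K$ is a number field,}\\[2pt]
\dfrac{1-q^{-nz}}{n\log q}&\text{if $K$ has constant field $\F_q$.}\end{cases}$$
In either case $\vartheta(0)=0$ and $\vartheta'(0)=1$. If $\psi$ is an idele class character with $\psi^n=1$, then $\vartheta(z-1)L(z,\psi)$ is entire.

Finally, Bochner's theorem \cite{Boc} says that a function holomorphic on a connected open tube in $\C^2$ extends holomorphically to its convex hull. If a function $F$ omits a value $z_0$, then so does its extension, as one sees by extending $1/(F-z_0)$. In particular, bounded functions have bounded extensions.

\section{Outline of the proof and the double Dirichlet series}\label{SecOutline}

Put
$$A^*(s,w)=\vartheta(s-1)\,\vartheta(w-1)\,\vartheta\left(s+w-1-\tfrac1n\right)A(s,w).$$
The convexity bound gives $\vartheta(s-1)L(s,\chi_c)\ll|c|^{1+|\sigma|}(1+|s|)^B$. Hence $A^*$ is holomorphic in
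$$\cR_0=\{(s,w):\re(w)>2+|\sigma|\}.$$
It also has \emph{polynomial growth} there, by which we mean that it is $O((1+|s|+|w|)^B)$ when the real parts stay in a compact subset of the base of the tube. Both main theorems follow from the next statement.

\begin{theorem}\label{ThmContinuation}
The function $A^*(s,w)$ extends holomorphically, with polynomial growth, to the tube
$$\cR=\left\{(s,w):\re(w)>\max\left(\tfrac12,\,1-\tfrac\sigma2,\,1-\sigma\right)\right\}.$$
There is a constant $\kappa>0$ such that for $\sigma>0$,
\begin{equation}\label{ValueOnLine}
A^*(s,1)=\kappa\,\vartheta(s-1)\,\vartheta\left(s-\tfrac1n\right)C(s).
\end{equation}
\end{theorem}

We will continue $A^*$ to the two regions
$$\cR_1=\left\{\sigma>1,\ \re(w)>\tfrac12\right\},\qquad \cR_2=\{\sigma<0,\ \re(s+w)>1\},$$
and then pass to the convex hull, as in \cite{DGH}. In $\cR_1$, the sum over $c$ is expressed by Hecke $L$-functions, and we meet the line $w=1$. In $\cR_2$, it is a sum of Gauss sums, and we meet the line $s+w=1+1/n$.

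For the second region we use weights that do not detect the pole. Call $f$ \emph{admissible} if
\begin{equation}\label{Admissible}
\hat f(\nu)=\vartheta\left(\nu-1-\tfrac1n\right)\hat f_0(\nu)
\end{equation}
for a smooth $f_0$ supported in $[1,2]$. Explicitly, $f(u)$ equals
$$-uf_0'(u)-\left(1+\tfrac1n\right)f_0(u)\qquad\text{or}\qquad\frac{f_0(u)-q^{n+1}f_0(q^nu)}{n\log q}.$$
If $f$ is admissible, then so is $uf'(u)$. We write $\|f\|=\max_{j\leq B}\sup|f_0^{(j)}|$.

\begin{theorem}\label{ThmMeanSquare}
Let $f$ be admissible. Uniformly for squarefree $d\in\cO$, $M\geq1$ and $Y\geq1/2$,
$$\sum_{M\leq|m|<2M}\Bigg|\sum_{\substack{c\in\cA\\ d\mid c}}g(m,c)f\left(\frac{|c|}Y\right)\Bigg|^2\ll\|f\|^2\left(1+\frac M{|d|}\right)Y^{2+\epsilon}.$$
\end{theorem}

The continuation of Dirichlet series of Gauss sums, and the location of their pole, go back to Kubota \cite{Kub}; see also \cite{KP}. For $d=1$, Theorem~\ref{ThmMeanSquare} is a Lindel\"of bound on average for these series. De Faveri, Dunn and Hoffstein \cite{FDH} proved such bounds by the Rankin--Selberg method in their work on the cubic and quartic large sieves. What matters here is the dependence on $d$. We postpone the proof to Section~\ref{SecMeanSquare}.

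\section{Contribution of the polar line $w=1$}

For $\sigma>1$ and $\re(w)>1$, exchanging the summations gives
\begin{equation}\label{FirstExpansion}
A(s,w)=\sum_m\frac{F_m(w)}{|m|^s},\qquad F_m(w)=\sum_{c\in\cF}\leg cm|c|^{-w}.
\end{equation}

\begin{lemma}\label{LemmaFirst}
The function $\vartheta(w-1)F_m(w)$ is holomorphic for $\re(w)>1/2$. Its value at $w=1$ is $0$ unless $(m)$ is an $n$-th power, in which case it is
$$\kappa\prod_{\p\mid m}\frac{|\p|}{|\p|+1},\qquad\text{where}\quad\kappa=\frac{[\cO^\times:U]}{[K_S^\times:Z]}\cdot\frac{\res_{z=1}\zeta(z)}{\zeta(2)}.$$
For $\re(w)\geq1/2+\epsilon$, we have
\begin{equation}\label{FirstMean}
\sum_{|m|\leq M}|\vartheta(w-1)F_m(w)|\ll M^{1+\epsilon}|w|^B.
\end{equation}
\end{lemma}

\begin{proof}
We detect the condition $c\in c_0Z$ by the characters $\eta$ of $K_S^\times/Z$. Summing over $\cO^\times/U$ leaves only those $\eta$ for which $\eta\cdot\leg\cdot m$ is trivial on $\cO^\times$. For each of them there is a unique idele class character $\psi=\psi_{m,\eta}$ that equals $\overline\eta$ on $K_S^\times$ and $\overline{\leg\cdot m}$ on $\prod_{\p\notin S}\cO_\p^\times$. It satisfies $\psi^n=1$, and $\psi((c))=\eta(c)\leg cm$ for $(c,m)=1$. Therefore
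$$F_m(w)=\frac{[\cO^\times:U]}{[K_S^\times:Z]}\sum_\eta\overline\eta(c_0)\frac{L_m(w,\psi_{m,\eta})}{L_m(2w,\psi_{m,\eta}^2)},$$
where the subscript $m$ indicates that the Euler factors at $m$ are also omitted. The character $\psi_{m,\eta}$ is trivial exactly when $\eta=1$ and $(m)$ is an $n$-th power. This proves the first two assertions.

The denominators are $\gg1$ for $\re(w)\geq1/2+\epsilon$. Over function fields, \eqref{FirstMean} now follows from the Lindel\"of bound, which is a consequence of Weil's Riemann hypothesis.

Let $K$ be a number field and fix $\eta$. It suffices to prove
\begin{equation}\label{OnLine}
\sum_{|m|\leq M}|L(w,\psi_{m,\eta})|\ll M^{1+\epsilon}|w|^B\qquad\text{for }\re(w)=\tfrac12,
\end{equation}
where $m$ is restricted to the values for which $\psi_{m,\eta}$ exists. Indeed, the Euler factors at $m$ cost $M^\epsilon$, and we can apply the Phragm\'en--Lindel\"of principle to $(w-1)\sum_m\alpha_mL(w,\psi_{m,\eta})$ with arbitrary $|\alpha_m|=1$.

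Write $m=m_1m_2$ with $m_1$ squarefree, $m_2$ squarefull and $(m_1,m_2)=1$. Fix $m_2$ and put $M_1=M/|m_2|$. The analytic conductors are $O(Q)$, where $Q=M(1+|w|)^{[K:\Q]}$. By the approximate functional equation \cite[Theorem 5.3]{IK} and Mellin inversion of its weight, $|L(w,\psi_{m,\eta})|$ is bounded by $O(1)$ plus $O(Q^\epsilon)$ times an average of sums
$$\Bigg|\sum_{|c|\leq Q^{1/2+\epsilon}}\frac{a_c}{|c|^{1/2}}\leg c{m_1}\Bigg|.$$
Here $c$ runs over one generator of each ideal, $|a_c|\leq1$, and neither the $a_c$ nor the averaging measure depends on $m_1$.

We square such a sum and add over all ideals $(m_1)$ with the weight $\exp(-|m_1|/M_1)$. The pairs $c,c'$ whose quotient is an $n$-th power contribute $O(M_1Q^\epsilon)$. For the other pairs, $\chi_c\overline{\chi_{c'}}$ is nontrivial. Mellin inversion and the convexity bound on the line with real part $\epsilon$ then show that the sum over $m_1$ is $O(|cc'|^{1/2}Q^\epsilon)$. So the total is $O(Q^{1+\epsilon})$. By the Cauchy--Schwarz inequality, the left side of \eqref{OnLine} is
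$$\ll Q^{1/2+\epsilon}\sum_{\substack{|m_2|\leq M\\ m_2\text{ squarefull}}}\left(\frac M{|m_2|}\right)^{1/2}\ll M^{1+\epsilon}|w|^B.\qedhere$$
\end{proof}

By \eqref{FirstExpansion} and Lemma~\ref{LemmaFirst}, $A^*$ is holomorphic with polynomial growth in $\cR_1$. Comparing Euler products, we find that for $\sigma>1$,
\begin{equation}\label{ResidueOne}
\res_{w=1}A(s,w)=\kappa\sum_k\frac1{|k|^{ns}}\prod_{\p\mid k}\frac{|\p|}{|\p|+1}=\kappa C(s).
\end{equation}

\section{Contribution of the polar line $s+w=1+1/n$}\label{SecSecondLine}

We first express $A(s,w)$ through the series
$$H_m(\nu)=\sum_{\substack{c\in\cA\\(c,m)=1}}\frac{g(m,c)}{|c|^\nu}.$$
By \eqref{GaussTwist}, only squarefree $c$ contribute, and the series converges absolutely for $\re(\nu)>3/2$.

\begin{lemma}\label{LemmaFE}
There is a function $\Delta(s)$, holomorphic with polynomial growth for $\sigma<1$, such that for $\sigma<0$ and $\re(s+w)>3/2$,
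\begin{equation}\label{SecondExpansion}
A(s,w)=\Delta(s)\sum_m\frac{\xi(m)H_m(s+w)}{|m|^{1-s}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $c\in\cF$. In terms of the local gamma and epsilon factors \cite[Section 3]{Tat}, the functional equation is
$$L(s,\chi_c)=\prod_{v\in S}\gamma(s,\xi_v,e_v)\prod_{\p\mid c}\epsilon_\p(s)\cdot L(1-s,\overline{\chi_c}).$$
For $\p\mid c$, formula \eqref{Tame} gives
$$\epsilon_\p(s)=|\p|^{-s}\,(c,c)_\p\sum_{a\bmod\p}\leg a\p e_\p\left(\frac ac\right).$$
By the product formula and the Chinese remainder theorem, the product of these factors is $\overline\xi(c_0)|c|^{-s}g(1,c)$. We take $\Delta(s)=\overline\xi(c_0)\prod_{v\in S}\gamma(s,\xi_v,e_v)$, expand $L(1-s,\overline{\chi_c})$, and use \eqref{GaussTwist}.
\end{proof}

\begin{lemma}\label{LemmaSecond}
The function $\vartheta(\nu-1-1/n)H_m(\nu)$ is holomorphic for $\re(\nu)>1$. In vertical strips with $\re(\nu)\geq1+\epsilon$, we have
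$$\sum_{M\leq|m|<2M}\left|\vartheta\left(\nu-1-\tfrac1n\right)H_m(\nu)\right|\ll M^{1+\epsilon}|\nu|^B.$$
\end{lemma}

\begin{proof}
Let $f$ be admissible, and write $S_d(m,Y)$ for the inner sum in Theorem~\ref{ThmMeanSquare}. By M\"obius inversion,
$$S^*(m,Y):=\sum_{\substack{c\in\cA\\(c,m)=1}}g(m,c)f\left(\frac{|c|}Y\right)=\sum_{d\mid m}\mu(d)S_d(m,Y).$$
Only $|d|<2M$ occur, and each such $d$ divides $O(M/|d|)$ of the $m$ in our range. So the Cauchy--Schwarz inequality and Theorem~\ref{ThmMeanSquare} give
\begin{equation}\label{CoprimeBound}
\sum_{M\leq|m|<2M}|S^*(m,Y)|\ll\|f\|\,Y^{1+\epsilon}\sum_{|d|<2M}\frac M{|d|}\ll\|f\|(MY)^{1+\epsilon}.
\end{equation}
Since $S^*(m,Y)=0$ for $Y<1/2$, we have for $\re(\nu)>3/2$
\begin{equation}\label{MellinH}
\hat f_0(\nu)\,\vartheta\left(\nu-1-\tfrac1n\right)H_m(\nu)=\int_{1/2}^\infty S^*(m,Y)\,Y^{-\nu-1}dY.
\end{equation}
By \eqref{CoprimeBound}, the integral is holomorphic for $\re(\nu)>1$.

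Fix a smooth, nonzero $f_1\geq0$ supported in $[1,2]$. For real $\tau$, take $f_0(u)=f_1(u)u^{-i\tau}$. Then $\|f\|\ll(1+|\tau|)^B$. For $|\im(\nu)-\tau|\leq1$, the real part of $\hat f_0(\nu)$ is at least $\cos(\log2)\hat f_1(\re(\nu))>0$. Dividing \eqref{MellinH} by $\hat f_0(\nu)$ gives the continuation and the bound in this horizontal strip, and $\tau$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmContinuation}]
By Lemmas \ref{LemmaFE} and \ref{LemmaSecond}, $A^*$ is holomorphic with polynomial growth in $\cR_2$. The regions $\cR_1$ and $\cR_2$ are disjoint, and each meets $\cR_0$, where the continuations agree with the original series. So $A^*$ is holomorphic on the connected tube $\cR_0\cup\cR_1\cup\cR_2$. The bases of $\cR_2$ and $\cR_1$ have the corners $(0,1)$ and $(1,1/2)$, and the convex hull of the union is $\cR$. Bochner's theorem gives the continuation.

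Any compact subset of the base of $\cR$ lies in the convex hull of a connected open set which is relatively compact in the base of $\cR_0\cup\cR_1\cup\cR_2$. On the tube over that set, $A^*(s,w)(s+B)^{-B}(w+B)^{-B}$ is holomorphic and bounded for a large integer $B$. It is then bounded on the convex hull, which proves polynomial growth.

Finally, \eqref{ValueOnLine} holds for $\sigma>1$ by \eqref{ResidueOne}, and both sides are holomorphic for $\sigma>0$.
\end{proof}

The point $(s,1+1/n-s)$ lies in $\cR$ exactly when $\sigma<2/n$. For such $s$, we define
\begin{equation}\label{DefD}
D(s)=\frac{A^*(s,1+1/n-s)}{\kappa\,\vartheta(s-1)\,\vartheta(1/n-s)}.
\end{equation}
Thus $\kappa D(s)$ is the residue of $A(s,w)$ at $w=1+1/n-s$, provided that $\vartheta(1/n-s)\neq0$. Letting $s\to1/n$ in \eqref{ValueOnLine} gives
$$A^*\left(\tfrac1n,1\right)=\kappa\rho\,\vartheta\left(\tfrac1n-1\right).$$
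It follows that $D(s)$ has a simple pole at $1/n$ with residue $-\rho$, and that
\begin{equation}\label{DoublePole}
A\left(\tfrac1n,w\right)=\frac{\kappa\rho}{(w-1)^2}+O\left(\frac1{|w-1|}\right)\qquad\text{as }w\to1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmNumber}]
By Mellin inversion,
$$\cM(s;X)=\frac1{2\pi i}\int\limits_{(4)}A(s,w)\hat W(w)X^wdw.$$
Theorem~\ref{ThmContinuation} and the rapid decay of $\hat W$ allow us to move the contour to $\re(w)=1-\sigma/2+\epsilon$, where the integral is $O(X^{1-\sigma/2+\epsilon})$. If $s\neq1/n$, we cross the pole at $w=1$, and also the one at $w=1+1/n-s$ when $\sigma<2/n$. The residues of $A(s,w)$ there are $\kappa C(s)$ and $\kappa D(s)$, which gives \eqref{MainNumber}. If $s=1/n$, we cross only the double pole \eqref{DoublePole}, which gives \eqref{TransitionNumber}.
\end{proof}

\section{Sums of fixed degree over function fields}

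\begin{proof}[Proof of Theorem \ref{ThmFunction}]
Every $c\in\cF$ has $|c|\in|c_0|q^{n\Z}$. Hence $A(s,w)X^w$ is a Laurent series in $q^{-nw}$, and its constant term is
$$\sum_{c\in\cF_X}L(s,\chi_c)=\frac{n\log q}{2\pi i}\int_{4-i\pi/(n\log q)}^{4+i\pi/(n\log q)}A(s,w)X^wdw.$$
We move the segment to $\re(w)=1-s/2+\epsilon$. The horizontal sides cancel by periodicity, and the only possible poles inside the rectangle are $w=1$ and $w=1+1/n-s$. For $s\neq1/n$, the result is
$$n\kappa\log q\left(C(s)X+D(s)X^{1+\frac1n-s}\right)+O\left(X^{1-\frac s2+\epsilon}\right).$$
For $s=1/n$, by \eqref{DoublePole} the expression in parentheses becomes $\rho X\log X+bX$. The same argument applied to $F_1(w)$ gives $\#\cF_X=(n\kappa\log q)X+O(X^{1/2+\epsilon})$, and we divide by this.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorDM}]
For $K=\F_q(T)$, we may take $S=\{\infty\}$, so that $\cO=\F_q[T]$. Fix $j$, let $N\equiv j\pmod n$, and put $c_0=(-T)^j$. For $X=q^N$, the set $\cF_X$ is represented by $c=(-1)^NF$, with $F$ monic and squarefree of degree $N$. The reciprocity law gives $\leg mF=\leg cm$ for monic $m$. We apply Theorem~\ref{ThmFunction} to each $j$ modulo $n$, noting that $\zeta$ has residue $1/\log q$ at $1$. Each of the $n$ functions $D(s)$ is meromorphic for $\sigma<2/n$ and is not identically zero, so it has finitely many zeros in $[0,1/n]$.
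\end{proof}

\section{Proving the mean square bound}\label{SecMeanSquare}

It remains to prove Theorem~\ref{ThmMeanSquare}. Its inner sums are Fourier coefficients of an incomplete metaplectic Eisenstein series of level $d$. We bound the norm of this series by unfolding. We then use Bessel's inequality and count how often a strip covers the fundamental domain, as in the classical argument for cusp forms \cite[Chapter 3]{Iwa}. Only the squared modulus of the series is needed, so we can avoid the covering group.

Let $V$ be the set of row vectors $(c,a)\in\cO^2$ with coprime entries. For $x=(c,a)$ and $x'=(c',a')$ in $V$, put $h=ca'-ac'$. Completing $x$ to a basis of $\cO^2$, we see that $x'\equiv\lambda x\pmod h$ for a unique invertible class $\lambda$ modulo $h$. Define
$$[x,x']=\leg\lambda h\quad\text{if }h\neq0,\qquad [x,x']=1\quad\text{if }h=0.$$
Clearly $[x\gamma,x'\gamma]=[x,x']$ for $\gamma\in SL_2(\cO)$, and $[x,x']$ is unchanged when either vector is multiplied by an element of $U$. The next lemma is a form of Kubota's theorem on the multiplicativity of his symbol \cite{Kub}.

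\begin{lemma}\label{LemmaPair}
If $cc'\neq0$ and $c'/c\in Z$, then $[x,x']=\overline{\leg ac}\leg{a'}{c'}$.
\end{lemma}

\begin{proof}
If $h=0$, then $x'\in Ux$ by \eqref{Units}, and both sides are $1$. Otherwise put $y=c'/c$ and $z=h/c=a'-ay$. Since $y\in Z$, we have $(y,z)_v=1$ for $v\in S$. Let $\p\notin S$, and let $i,j,l$ be the valuations of $c,c',h$ at $\p$. By the product formula, it is enough to show that
\begin{equation}\label{LocalClaim}
\{y,z\}_\p\equiv\lambda^la^i(a')^{-j}\pmod\p,
\end{equation}
where factors with exponent zero are read as $1$. Note that $l\geq\min(i,j)$, and that $\lambda\equiv a'/a$ if $\min(i,j)>0$.
\begin{itemize}
\item If $i<j$, then $z\equiv a'$ is a unit. So $l=i$, and both sides of \eqref{LocalClaim} are $(a')^{i-j}$.
\item If $i>j$, then $z/y\equiv-a$ is a unit. So $l=j$, and both sides are $a^{i-j}$.
\item If $i=j$, the two sides are $y^{l-i}$ and $\lambda^{l-i}$, so we may assume that $l>i$. If $i=0$, then $c'\equiv\lambda c$ gives $y\equiv\lambda$. If $i>0$, then $z\equiv0$ gives $y\equiv a'/a\equiv\lambda$.\qedhere
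\end{itemize}
\end{proof}

Let $G=SL_2(K_S)$, with a fixed Haar measure. Let $\Gamma_d\subset SL_2(\cO)$ be the subgroup with lower left entry divisible by $d$. It acts transitively from the right on $V_d=\{(c,a)\in V:d\mid c\}$.

Let $f$ be admissible and $R>0$. Let $\Phi$ be a compactly supported function on $K_S$, smooth in the archimedean variables and locally constant in the others. Define a function on $K_S^2$ by
\begin{equation}\label{DefPhi}
\phi(c,a)=\begin{cases}f(|c|/R)\,\Phi(a/c)&\text{if }c\in c_0Z,\\0&\text{otherwise.}\end{cases}
\end{equation}
It is invariant under $U$ and compactly supported modulo $U$. Hence
$$\cK_\phi(g)=\sum_{x,x'\in U\backslash V_d}[x,x']\,\overline{\phi(xg)}\,\phi(x'g)$$
is a locally finite sum, and it defines a function on $\Gamma_d\backslash G$.

\begin{lemma}\label{LemmaKernel}
We have $\cK_\phi\geq0$, and uniformly in squarefree $d$,
$$\int_{\Gamma_d\backslash G}\cK_\phi(g)\,dg\ll_\Phi\|f\|^2R^2(1+R)^\epsilon.$$
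\end{lemma}

\begin{proof}
Fix $g$ and let $\ell$ be its first column. Modulo $U$, there are finitely many $x$ with $\phi(xg)\neq0$, and they satisfy $x\ell\in c_0Z$. As $Z$ is open, this stays true if $\ell$ is replaced by a nearby column with entries in $K$. Such a column is a scalar multiple of the first column of some $\gamma\in SL_2(\cO)$. The first entries of the vectors $x\gamma=(c_x,a_x)$ then lie in a single coset of $Z$. By Lemma~\ref{LemmaPair},
$$\cK_\phi(g)=\Bigg|\sum_x\leg{a_x}{c_x}\phi(xg)\Bigg|^2\geq0.$$

We next unfold the sum over $x$. The stabilizer $\Gamma_\infty$ of $U\cdot(0,1)$ in $\Gamma_d$ consists of the upper triangular matrices in $SL_2(\cO)$ with diagonal entries in $U$, so it does not depend on $d$. The integral equals
$$\int_{\Gamma_\infty\backslash G}\overline{\phi((0,1)g)}\sum_{(h,\lambda)\in U\backslash V_d}[(0,1),(h,\lambda)]\,\phi((h,\lambda)g)\,dg.$$
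This converges absolutely, as the first factor has compact support in $\Gamma_\infty\backslash G$. We use the coordinates
$$g=\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}0&-c^{-1}\\c&cz\end{pmatrix},\qquad b\in K_S/\cO,\quad c\in c_0Z/U,\quad z\in K_S,$$
in which $dg$ is a constant multiple of $|c|^2db\,d^\times c\,dz$. The integrand vanishes unless $|c|\asymp R$, and these $c$ form a set of $d^\times c$-measure $O(1)$.

By \eqref{Units}, the only term with $h=0$ that contributes is $(0,1)$. It gives $O(\|f\|^2R^2)$.

For $h\neq0$, we have $[(0,1),(h,\lambda)]=\leg\lambda h$ and
$$(h,\lambda)g=\frac h{cy}\,(1,z-y),\qquad\text{where}\quad b+\frac\lambda h=\frac1{c^2y}.$$
We split the sum over $\lambda$ into classes modulo $h$ and use each class to extend the integral over $b$ to all of $K_S$. Since $|c|^2db=|y|^{-2}dy$, the terms with $h\neq0$ give a constant times
\begin{equation}\label{OffDiagonal}
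\iiint\overline{f\left(\frac{|c|}R\right)\Phi(z)}\;\Phi(z-y)\sum_{h\in(d\cO\,\cap\,yc_0^2Z)/U}g(0,h)f\left(\frac{|h|}{R|cy|}\right)\frac{dy}{|y|^2}\,dz\,d^\times c.
\end{equation}
Only $h=\eta k^n$ with $\eta\in\cO^\times$ and $d\mid k$ contribute. The condition $h\in yc_0^2Z$ is a condition on $\eta$ alone, and by \eqref{Units} it holds for at most one $\eta$ modulo $U$. So the inner sum is either zero or equal to
\begin{equation}\label{ConstantTerm}
\frac1{2\pi i}\int\limits_{(2)}\hat f(\nu)\,(R|cy|)^\nu\,\frac{\zeta(n\nu-n)}{\zeta(n\nu-n+1)}\prod_{\p\mid d}\frac{(1-|\p|^{-1})|\p|^{n-n\nu}}{1-|\p|^{n-n\nu-1}}\,d\nu.
\end{equation}
For $\re(\nu)>1$, the product over $\p\mid d$ has modulus at most $1$. By \eqref{Admissible}, the poles of $\zeta(n\nu-n)$ are canceled by zeros of $\hat f$. Moving to $\re(\nu)=1+\epsilon$, we see that \eqref{ConstantTerm} is $O(\|f\|(R|cy|)^{1+\epsilon})$. In \eqref{OffDiagonal}, the variables $y$ and $z$ are confined to a compact set, and $|y|^{\epsilon-1}$ is locally integrable on $K_S$. Hence \eqref{OffDiagonal} is $O(\|f\|^2R^{2+2\epsilon})$.
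\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMeanSquare}]
Choose $t\in Z$ with $|t|^2\asymp1/M$. The modulus of the inner sum $S_d(m,Y)$ depends only on the ideal $(m)$. As $|mt^2|\asymp1$, we can choose the generators $m$ so that all $mt^2$ lie in a compact set independent of $M$. Fix a nonzero $\Phi\geq0$, supported so close to $0$ that
$$\widetilde\Phi(y)=\int_{K_S}\Phi(z)e(-yz)\,dz$$
satisfies $|\widetilde\Phi|\gg1$ on that compact set. Define $\phi$ by \eqref{DefPhi} with $R=Y|t|$, and put
$$P_\phi(g)=\sum_{\substack{(c,a)\in U\backslash V_d\\ c\in c_0Z}}\leg ac\phi((c,a)g),\qquad g_b=\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}.$$
Then
$$P_\phi(g_b)=\sum_{\substack{c\in\cA\\ d\mid c}}f\left(\frac{|c|}Y\right)\sum_{a\in\cO}\leg ac\Phi\left(\frac{b+a/c}{t^2}\right).$$
As a function of $b\in K_S/\cO$, this has $m$-th Fourier coefficient $|t|^2\widetilde\Phi(mt^2)S_d(m,Y)$. Bessel's inequality gives
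\begin{equation}\label{Bessel}
|t|^4\sum_{M\leq|m|<2M}|S_d(m,Y)|^2\ll\int_{K_S/\cO}|P_\phi(g_b)|^2db.
\end{equation}

We now thicken the set of the $g_b$. Let $\cB$ be a small compact neighborhood of the identity in the lower triangular subgroup of $G$. We take it to be the product of a ball at the archimedean places and an open subgroup fixing $\phi$ at the other places. We also require that the first entry of $(1,z)\beta^{-1}$ lies in $Z$ for all $\beta\in\cB$ and all $z$ in the support of $\Phi$. This choice depends only on $\Phi$. If $\beta\in\cB$ and $\phi(xg_b\beta)\neq0$, the first entry of $x$ then lies in $c_0Z$. So by Lemma~\ref{LemmaPair},
\begin{equation}\label{SquareOfP}
|P_\phi(g_b\beta)|^2=\cK_\phi(g_b\beta).
\end{equation}

At a complex place, the lower triangular Lie algebra acts on $\phi(c,a)$ through $c\,\partial_c-a\,\partial_a$, $a\,\partial_c$ and their conjugates. These operators send \eqref{DefPhi} to sums of functions of the same form, in which $f$ may be replaced by $uf'(u)$ and the support of $\Phi$ does not grow. In particular, \eqref{SquareOfP} and Lemma~\ref{LemmaKernel} apply to these functions too. The Sobolev inequality on $\cB$ therefore gives
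$$|P_\phi(g_b)|^2\ll\sum_j\int_\cB\cK_{\phi_j}(g_b\beta)\,d\beta$$
for $O(1)$ such functions $\phi_j$. Over a function field this holds with $\phi$ alone, because $\cB$ fixes $\phi$.

Let $\Omega$ be the set of all $g_b\beta$ with $\beta\in\cB$ and $b$ in a fixed fundamental domain for $K_S/\cO$. The pair $(b,\beta)$ is determined by $g_b\beta$, and on $\Omega$ we have $dg\asymp|t|^{-2}db\,d\beta$. Since $\cK_{\phi_j}$ is nonnegative and $\Gamma_d$-invariant,
\begin{equation}\label{Covering}
\int_{K_S/\cO}|P_\phi(g_b)|^2db\ll|t|^2J\sum_j\int_{\Gamma_d\backslash G}\cK_{\phi_j}(g)\,dg,
\end{equation}
where $J=\sup_{g\in\Omega}\#\{\gamma\in\Gamma_d:\gamma g\in\Omega\}$.

To bound $J$, suppose that $\gamma g_b\beta=g_{b'}\beta'$, and let $(\gamma_3,\gamma_4)$ be the bottom row of $\gamma$. Comparing bottom rows gives
$$(\gamma_3t^2,\ \gamma_3b+\gamma_4)=(0,1)\beta'\beta^{-1},$$
and the right side lies in a fixed compact set. By \eqref{LatticeCount}, there are $O(1+M/|d|)$ choices for $\gamma_3\in d\cO$, and then $O(1)$ choices for $\gamma_4$. The bottom row determines $\gamma$ up to a translation of $b'$ by $\cO$, and this translation is fixed by the condition that $b'$ lies in the fundamental domain. Thus $J\ll1+M/|d|$.

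Combining \eqref{Bessel}, \eqref{Covering} and Lemma~\ref{LemmaKernel}, and using $R=Y|t|\ll Y$, we obtain
$$|t|^4\sum_{M\leq|m|<2M}|S_d(m,Y)|^2\ll|t|^2\left(1+\frac M{|d|}\right)\|f\|^2\,(Y|t|)^2\,Y^\epsilon.$$
Dividing by $|t|^4$ completes the proof.
\end{proof}

\end{document}
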